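\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A McCann-type theorem for non-traditional costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when two probability measures can be coupled by a plan lying on the $c$-subgradient of a function, for a lower semi-continuous cost $c$ which may be infinite on an arbitrarily large set. We prove that a uniform version of Hall's marriage condition is sufficient, with no assumption on moments or on the total cost. The condition is also necessary whenever all nearby pairs of measures admit a potential. As a consequence, McCann's theorem holds on Wiener space: a measure absolutely continuous with respect to a Gaussian is carried to any other such measure by a unique map $\Id+\nabla u$ with $u$ $1$-convex. We also characterize all the possible targets of such maps. For costs with an open domain, a $c$-cyclically monotone plan exists exactly when some plan avoids the set $\{c=\infty\}$. For powers of an extended metric, the existence of potentials is equivalent to concentration of measure.
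\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ and $\nu$ be probability measures on Polish spaces $X$ and $Y$, and let $\Pi(\mu,\nu)$ be the set of plans, that is, measures on $X\times Y$ with these marginals. The transport problem with cost $c$ asks for
\[ C(\mu,\nu)=\inf\Big\{\int c\,d\pi:\ \pi\in\Pi(\mu,\nu)\Big\}. \]
For the quadratic cost on $\R^n$, Brenier \cite{Bre} showed that the minimizer lies on the subgradient of a convex function. McCann \cite{Mc} then found that this conclusion does not depend on the minimization: every pair of measures has a plan lying on such a subgradient, even when $C(\mu,\nu)=\infty$. He obtained a cyclically monotone plan as a weak limit, and applied Rockafellar's theorem \cite{Roc} to its support.

Both steps break down for a \emph{non-traditional} cost, one which takes the value $+\infty$. A weak limit of good plans may charge $\{c=\infty\}$, and a $c$-cyclically monotone set may have no potential. Artstein-Avidan, Sadovsky and Wyczesany \cite{ASW1} addressed the second difficulty. They proved that a $c$-path-bounded set has a potential if it is countable or has no infinite ``black hole''; see \cite{BBG} for further results. These theorems concern a given set. In a transport problem one is given only the two measures, and one needs a measurable potential.

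We say that $(\mu,\nu)$ \emph{admits a $c$-potential} if some $\pi\in\Pi(\mu,\nu)$ is concentrated on the $c$-subgradient $\partial^c\varphi$ of a Borel $c$-class function $\varphi$ (the definitions are recalled in Section \ref{sec:bk}). The purpose of this paper is to show that this property is governed by the following condition.

\begin{definition}\label{def:uc}
The measures $\mu$ and $\nu$ are {\bf uniformly $c$-compatible} if for every $\eps>0$ there are $M>0$ and $\delta>0$ such that, for Borel sets $A\subset X$ and $B\subset Y$,
\[ \mu(A)\ge\eps,\quad \nu(B)\ge\eps,\quad c\ge M\text{ on }A\times B\qquad\Longrightarrow\qquad \mu(A)+\nu(B)\le 1-\delta. \]
\end{definition}

Hall's condition asks that $\mu(A)+\nu(B)\le1$ whenever $c=\infty$ on $A\times B$. Definition \ref{def:uc} asks for a margin in this inequality, and for a finite cost at which the margin is already achieved. Our main theorem is the following.

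\begin{thm}\label{thm:main}
Let $X,Y$ be Polish spaces, let $c:X\times Y\to(-\infty,\infty]$ be lower semi-continuous, and let $\mu,\nu$ be Borel probability measures on $X,Y$.
\begin{enumerate}
\item[(a)] If $\mu$ and $\nu$ are uniformly $c$-compatible, then $(\mu,\nu)$ admits a $c$-potential.
\item[(b)] Suppose that, for some $\theta>0$, the pair $(f\mu,g\nu)$ admits a $c$-potential for all probability densities $f,g$ with $|f-1|\le\theta$ and $|g-1|\le\theta$. Then $\mu$ and $\nu$ are uniformly $c$-compatible.
\end{enumerate}
\end{thm}

Call a family of pairs \emph{open} if, together with each $(\mu,\nu)$, it contains all the pairs in (b) for some $\theta>0$. The theorem says that \emph{every member of an open family admits a $c$-potential if and only if every member is uniformly $c$-compatible}. The perturbations in (b) cannot be omitted (Section \ref{sec:example}). In (a) we assume no lower bound on $c$ and no integrability. Even the existence of a plan concentrated on $\{c<\infty\}$ is part of the conclusion.

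The closest earlier results are those of Beiglb\"ock and Schachermayer \cite{BS} and of Artstein-Avidan, Sadovsky and Wyczesany \cite{ASW2}. The first treats Borel costs which are finite $\mu\otimes\nu$-almost everywhere, and the second treats continuous costs under a strict form of Hall's condition. Both assume a plan of finite total cost, and both use that $\{c<\infty\}$ is large for the product measure. Theorem \ref{thm:main} needs neither.

The principal example in which $\{c<\infty\}$ is $\mu\otimes\nu$-null is Wiener space. Let $\gamma$ be a centered Gaussian measure on a separable Banach space $W$, with Cameron--Martin space $(H,|\cdot|)$. The cost is $|x-y|^2/2$ if $x-y\in H$, and $+\infty$ otherwise. A Borel map $T:W\to W$ is a \emph{Brenier map} on $(W,\mu)$ if there is a Borel function $u:W\to[-\infty,\infty]$ such that, for $\mu$-almost every $x$, the value $u(x)$ is finite, $T(x)-x\in H$, and
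\begin{equation}\label{eq:brenier}
u(x+h)+\tfrac12|h|^2\ \ge\ u(x)+\ip{T(x)-x}{h}\qquad\text{for all }h\in H.
\end{equation}
On $\R^n$ this says that $T(x)$ is a subgradient of $u+|\cdot|^2/2$ at $x$. We call $u$ \emph{$1$-convex} if the left hand side of \eqref{eq:brenier} is convex in $h$ for every $x$.

\begin{thm}\label{thm:wiener}
Let $\mu,\nu$ be Borel probability measures on $W$ with $\mu\ll\gamma$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\nu(N)=0$ for every Borel set $N$ with $N+H=N$ and $\gamma(N)=0$.
\item[(ii)] Some plan in $\Pi(\mu,\nu)$ is concentrated on $\{(x,y):y-x\in H\}$.
\item[(iii)] There is a Brenier map $T$ with $T_\#\mu=\nu$.
\end{enumerate}
The map $T$ is then unique $\mu$-almost everywhere, and $T=\Id+\nabla u$ with $u$ $1$-convex. In particular, $T$ exists for every $\nu\ll\gamma$, and in that case it is almost everywhere invertible.
\end{thm}

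Feyel and \"Ust\"unel \cite{FU} proved existence and uniqueness when $C(\mu,\nu)<\infty$, for instance when both measures have finite entropy with respect to $\gamma$. For infinite total cost they solved the problem after enlarging $W$ to $\mathbb N\times W$; see also \cite{Us}. Kolesnikov and Zaev \cite{KZ} treated infinite total cost for measures with a product-like structure or with symmetries. To our knowledge, Theorem \ref{thm:wiener} is the first version of McCann's theorem on Wiener space without such restrictions.

For costs with an open domain we obtain the following. The measures $\mu,\nu$ are \emph{strongly $c$-compatible} \cite{ASW2} if $\mu(A)+\nu(B)<1$ whenever $A,B$ have positive measure and $c=\infty$ on $A\times B$.

\begin{thm}\label{thm:open}
Let $c$ be lower semi-continuous, and assume that $S=\{c<\infty\}$ is open.
\begin{enumerate}
\item[(a)] If $\mu,\nu$ are strongly $c$-compatible, then $(\mu,\nu)$ admits a $c$-potential.
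\item[(b)] Some plan in $\Pi(\mu,\nu)$ is concentrated on a $c$-cyclically monotone set if and only if some plan is concentrated on $S$.
\end{enumerate}
\end{thm}

Part (a) removes continuity, the lower bound and the finite cost plan from the main theorem of \cite{ASW2}. In particular it gives a Brenier theorem for the polar cost in which only the geometric hypothesis remains (Corollary \ref{cor:polar}).

The proof of Theorem \ref{thm:main}(a) does not pass through cyclic monotonicity. We solve the problem for bounded approximations of $c$, and show that uniform compatibility makes their potentials tight. Our main tool is a compactness theorem, Theorem \ref{thm:compact}, which says that tightness alone suffices to pass to the limit. Its proof replaces the dual functional, which is meaningless here, by a bounded antisymmetric comparison of two potentials.

\textbf{Structure of the paper}: Section \ref{sec:bk} contains the definitions, the basic properties of potentials, and an example. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. In Section \ref{sec:special} we treat open domains, extended metrics, Wiener space and group actions.

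\section{Costs and potentials}\label{sec:bk}

Throughout, $X,Y$ are Polish, $c:X\times Y\to(-\infty,\infty]$ is lower semi-continuous, and all measures are Borel.

\subsection{The $c$-class and the $c$-subgradient}

For $\psi:Y\to[-\infty,\infty]$ put $\psi^c(x)=\inf_y(c(x,y)-\psi(y))$, the infimum being over those $y$ with $c(x,y)<\infty$. The transform $\varphi^c$ of a function on $X$ is defined in the same way. Functions of the form $\psi^c$ make up the \emph{$c$-class}. The \emph{$c$-subgradient} $\partial^c\varphi$ is the set of pairs $(x,y)$ for which $\varphi(x)$ and $\varphi^c(y)$ are finite and add up to $c(x,y)$. A set $G\subset\{c<\infty\}$ is \emph{$c$-cyclically monotone} if $\sum_{i=1}^m c(x_i,y_i)\le\sum_{i=1}^m c(x_{i+1},y_i)$ for all $(x_1,y_1),\dots,(x_m,y_m)\in G$, where $x_{m+1}=x_1$. Every $c$-subgradient has this property.

It is more convenient to work with pairs of functions. A \emph{solution} for $(\mu,\nu)$ is a triple $(\pi,\varphi,\psi)$, where $\pi\in\Pi(\mu,\nu)$ and $\varphi,\psi$ are Borel functions with values in $[-\infty,\infty)$, such that
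\[ \varphi(x)+\psi(y)\le c(x,y)\ \text{ everywhere},\qquad \varphi(x)+\psi(y)=c(x,y)\ \ \pi\text{-a.e.} \]
Then $\varphi$ and $\psi$ are almost everywhere finite, and $c<\infty$ holds $\pi$-a.e. The set on which equality holds is called the \emph{contact set}.

\begin{lem}\label{lem:class}
Given a solution $(\pi,\varphi,\psi)$, there is a Borel function $\tilde\varphi=\tilde\psi^c$, with $\tilde\psi<\infty$, such that every plan in $\Pi(\mu,\nu)$ concentrated on the contact set is concentrated on $\partial^c\tilde\varphi$. Conversely, if $\pi$ is concentrated on $\partial^c\varphi$ for some Borel function $\varphi:X\to[-\infty,\infty]$, then $\pi$ is part of a solution.
\end{lem}

\begin{proof}
By Lusin's theorem there are compact sets $L_k$, whose union $L$ has full $\nu$-measure, such that $\psi$ is finite and continuous on each $L_k$. Let $\tilde\psi=\psi$ on $L$ and $\tilde\psi=-\infty$ elsewhere. Then
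\[ \tilde\varphi=\tilde\psi^c=\inf_k\min_{y\in L_k}\big(c(\cdot,y)-\psi(y)\big) \]
is a countable infimum of lower semi-continuous functions, hence Borel. We have $\tilde\varphi\ge\varphi$ and $\tilde\varphi^c\ge\tilde\psi$. At a contact point $(x,y)$ with $y\in L$ both inequalities are equalities, so $(x,y)\in\partial^c\tilde\varphi$.

For the converse, the sets $\{\varphi^c<t\}$ are analytic. Hence $\varphi^c$ is finite and Borel on a Borel set of full $\nu$-measure. Let $\psi=\varphi^c$ on this set and $\psi=-\infty$ elsewhere, and change the value $+\infty$ of $\varphi$ to $-\infty$.
\end{proof}

Thus $(\mu,\nu)$ admits a $c$-potential if and only if it has a solution.

\subsection{Known results}

The next proposition is a form of known facts, included for completeness. The truncation in its proof is due to Schachermayer and Teichmann \cite{ST}; see also \cite{BGMS,BS}.

\begin{prop}\label{prop:unique}
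Let $(\pi,\varphi,\psi)$ be a solution for $(\mu,\nu)$.
\begin{enumerate}
\item[(a)] If $(\pi',\varphi',\psi')$ is another solution, then $\pi'$ is concentrated on the contact set of $(\varphi,\psi)$.
\item[(b)] If $c\ge0$ and $C(\mu,\nu)<\infty$, then a plan is optimal if and only if it is concentrated on this contact set.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $p=\varphi-\varphi'$ and $q=\psi'-\psi$. The function $\tanh p(x)-\tanh q(y)$ is non-negative $\pi$-a.e.\ and non-positive $\pi'$-a.e. It has the same integral for both plans, so it vanishes $\pi'$-a.e. Hence $\varphi+\psi=\varphi'+\psi'=c$ holds $\pi'$-a.e.

(b) Let $w_k(x,y)$ be the sum of the truncations of $\varphi(x)$ and $\psi(y)$ to $[-k,k]$. It lies between $0$ and $\varphi+\psi$, so $w_k\le c$, and $w_k\ge0$ holds $\pi$-a.e. Let $\pi'$ have finite cost. Since $\int w_k\,d\pi=\int w_k\,d\pi'$, Fatou's lemma gives
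\[ \int c\,d\pi+\int(c-\varphi-\psi)\,d\pi'\le\liminf_k\Big(\int w_k\,d\pi+\int(c-w_k)\,d\pi'\Big)=\int c\,d\pi'. \]
So $\pi$ is optimal, as is any other plan on the contact set, and every optimal $\pi'$ lies on the contact set.
\end{proof}

We use two standard results. The first is Kantorovich duality \cite[Theorem 5.10]{Vil}: for a bounded Lipschitz cost, every pair of measures has a solution with $\varphi,\psi$ bounded and continuous.

The second is the compactness theorem for Young measures \cite{Val}. Call a sequence of Borel functions $f_n:X\to\R$ \emph{tight} if $\sup_n\mu(|f_n|>R)\to0$ as $R\to\infty$. For a tight sequence there are a subsequence and a Borel family $(\kappa_x)_{x\in X}$ of probability measures on $\R$ such that
\begin{equation}\label{eq:young}
\int g(x,f_n(x))\,d\mu(x)\longrightarrow\iint g(x,t)\,d\kappa_x(t)\,d\mu(x)
\end{equation}
for every bounded Borel function $g$ which is continuous in its second variable.

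\subsection{Barriers}

A \emph{barrier} for $(\mu,\nu)$ is a sequence of Borel rectangles $A_n\times B_n$ such that
\[ c\ge n\text{ on }A_n\times B_n,\qquad \mu(A_n)\to a>0,\qquad \nu(B_n)\to b>0,\qquad a+b\ge1. \]
Negating Definition \ref{def:uc} and passing to a subsequence shows that $\mu,\nu$ are uniformly $c$-compatible if and only if there is no barrier. A subsequence of a barrier is a barrier. So we may assume that the lower bounds for $c$ grow as fast as we like. We may also assume that $\one_{A_n}\to\alpha$ and $\one_{B_n}\to\beta$ weakly$^*$ in $L^\infty(\mu)$ and $L^\infty(\nu)$.

\subsection{An example of a strongly compatible pair with no $c$-potential}\label{sec:example}

We recall a variant of an example of Ambrosio and Pratelli \cite{AP}, taken from \cite{BLS}. Let $\mu=\nu$ be Lebesgue measure on $\R/\mathbb Z$ and let $\tau$ be irrational. Put $c(x,x)=1$, put $c(x,x+\tau)=0$ for $x\in[0,\frac12]$ and $c(x,x+\tau)=2$ for the other $x$, and let $c=\infty$ elsewhere.

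By ergodicity of the rotation, $\mu$ and $\nu$ are strongly $c$-compatible, and the plans of finite cost are the mixtures of the two graphs. All of them have cost $1$. By Proposition \ref{prop:unique}(b), a solution would satisfy $\psi(x+\tau)-\psi(x)=\pm1$ almost everywhere. Then $\cos(\pi\psi)+i\sin(\pi\psi)$, with $\pi$ here the number, would be an eigenfunction of the rotation with eigenvalue $-1$, which is impossible.

So strong compatibility cannot replace uniform compatibility in Theorem \ref{thm:main}(a). On the other hand, the cost equal to $1$ on both graphs has a potential, and the two costs have the same sets $\{c\ge n\}$ for $n\ge3$. Hence no condition on barriers characterizes the existence of a potential for one isolated pair.

\section{A McCann-type result for non-traditional costs}\label{sec:main}

\subsection{Reduction to non-negative costs}\label{sec:reduction}

Choose increasing sequences of compact sets $K_j\subset X$ and $L_j\subset Y$ whose unions have full measure. By lower semi-continuity there are numbers $0<m_1<m_2<\cdots$, tending to $\infty$, with $c\ge-m_j$ on $K_j\times L_j$. Put
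\[ \xi(x)=\inf\{m_j:x\in K_j\},\qquad \zeta(y)=\inf\{m_j:y\in L_j\}, \]
where $\inf\emptyset=\infty$. These functions are lower semi-continuous and almost everywhere finite. The cost $\tilde c=c+\xi+\zeta$ is lower semi-continuous and non-negative.

If $A_n\times B_n$ is a barrier for $\tilde c$ with $\tilde c\ge3n$ on it, then $(A_n\cap\{\xi\le n\})\times(B_n\cap\{\zeta\le n\})$ is a barrier for $c$. If $(\pi,\varphi,\psi)$ is a solution for $\tilde c$, then $(\pi,\varphi-\xi,\psi-\zeta)$ is a solution for $c$. It is therefore enough to prove Theorem \ref{thm:main}(a) when $c\ge0$.

\subsection{An a priori estimate}

\begin{lem}\label{lem:tight}
Let $\mu,\nu$ be uniformly $c$-compatible and let $0<\eps<\frac12$. There is $R>0$ with the following property. Let $\varphi,\psi$ be real Borel functions such that $\varphi+\psi\le c$ everywhere, $\varphi+\psi\ge0$ almost everywhere for some $\pi\in\Pi(\mu,\nu)$, and $0$ is a median of $\varphi$ under $\mu$. Then
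\[ \mu(|\varphi|\ge R)<2\eps\qquad\text{and}\qquad\nu(|\psi|\ge R)<2\eps. \]
\end{lem}

\begin{proof}
Take $M,\delta$ from Definition \ref{def:uc} and an integer $N>1/\delta$. For $s\in\R$ we have $c\ge M$ on $\{\varphi\ge s+M\}\times\{\psi\ge-s\}$. Using $\pi$, we also have $\nu(\psi\ge-s)\ge\mu(\varphi\le s)$. Hence
\begin{equation}\label{eq:slab}
\mu(\varphi\ge s+M)\ge\eps\ \text{ and }\ \mu(\varphi\le s)\ge\eps\qquad\Longrightarrow\qquad\mu(s<\varphi<s+M)\ge\delta.
\end{equation}
If $\mu(\varphi\ge NM)\ge\eps$, then \eqref{eq:slab} applies to $s=0,M,\dots,(N-1)M$. This gives $N$ disjoint sets of measure at least $\delta$, which is impossible. The values $s=-M,\dots,-NM$ show in the same way that $\mu(\varphi\le-NM)<\eps$.

Using $\pi$ again, $\nu(\psi\le-NM)\le\mu(\varphi\ge NM)<\eps$. Finally, $c\ge M$ on $\{\varphi>-NM\}\times\{\psi\ge(N+1)M\}$, and the first factor has measure greater than $1-\eps$. By Definition \ref{def:uc}, the second factor has measure less than $\eps$. So $R=(N+1)M$ works.
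\end{proof}

\subsection{A compactness theorem for potentials}

A tight sequence of functions need not have a subsequence converging in measure, and its convex hull need not be tight. Nevertheless we have the following.

\begin{thm}\label{thm:compact}
Let $c_1\le c_2\le\cdots$ be continuous real-valued costs with pointwise limit $c$. Let $(\pi_n,\varphi_n,\psi_n)$ be a solution for $(\mu,\nu)$ and the cost $c_n$, with $\varphi_n,\psi_n$ real-valued and continuous. If $(\varphi_n)$ and $(\psi_n)$ are tight, then $(\mu,\nu)$ has a solution for the cost $c$.
\end{thm}

\begin{proof}
Pass to a subsequence along which $\pi_n$ converges weakly to some $\pi\in\Pi(\mu,\nu)$, and along which \eqref{eq:young} holds for $(\varphi_n)$ and $(\psi_n)$, with families $(\kappa_x)$ and $(\lambda_y)$. Let $\sigma=\tanh$. This function is odd, bounded, strictly increasing and $1$-Lipschitz. Define
\[ F(x,s)=\int\sigma(s-t)\,d\kappa_x(t),\qquad G(y,s)=\int\sigma(s-t)\,d\lambda_y(t). \]
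In the variable $s$, both functions are $1$-Lipschitz and increase strictly from $-1$ to $1$.

\smallskip
\emph{Step 1: an iterated limit.} Let
\[ I(n,m)=\int\sigma(\varphi_n-\varphi_m)\,d\mu+\int\sigma(\psi_n-\psi_m)\,d\nu. \]
By \eqref{eq:young},
\[ J_m:=\lim_{n\to\infty}I(n,m)=-\int F(x,\varphi_m(x))\,d\mu-\int G(y,\psi_m(y))\,d\nu. \]
By \eqref{eq:young} once more, the first integral tends, as $m\to\infty$, to
\[ \iiint\sigma(s-t)\,d\kappa_x(t)\,d\kappa_x(s)\,d\mu(x). \]
This is $0$ because $\sigma$ is odd. The same holds for the second integral, so $J_m\to0$.

\smallskip
\emph{Step 2: $\varphi_m+\psi_m\to c$ in $\pi$-measure.} For $n\ge m$ put
\[ p(x)=\varphi_n(x)-\varphi_m(x),\qquad d(x,y)=c_n(x,y)-\varphi_m(x)-\psi_m(y). \]
Since $c_n\ge c_m$, we have $d\ge0$. Since $\varphi_n+\psi_n=c_n$ holds $\pi_n$-a.e., we have $\psi_m-\psi_n=p-d$ there. Thus
\[ I(n,m)=\int\big(\sigma(p)-\sigma(p-d)\big)\,d\pi_n, \]
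and the integrand is non-negative. Fix $\eta,R>0$ and let
\[ \omega=\min_{|t|\le2R}\big(\sigma(t)-\sigma(t-\eta)\big)>0,\qquad \rho(R)=\sup_j\mu(|\varphi_j|>R). \]
The integrand is at least $\omega$ where $d>\eta$ and $|p|\le2R$. Therefore
\[ \pi_n(c_n-\varphi_m-\psi_m>\eta)\le I(n,m)/\omega+2\rho(R). \]
For $k\le n$, the set on the left contains the open set $\{c_k-\varphi_m-\psi_m>\eta\}$. Let $n\to\infty$, using weak convergence, and then let $k\to\infty$. We obtain
\[ \pi(c-\varphi_m-\psi_m>\eta)\le J_m/\omega+2\rho(R). \]
Now let $m\to\infty$ and then $R\to\infty$. As $c-\varphi_m-\psi_m\ge0$, this proves the claim. In particular $c<\infty$ holds $\pi$-a.e. Passing to a further subsequence, we may assume that
\begin{equation}\label{eq:ae}
\varphi_m(x)+\psi_m(y)\to c(x,y)<\infty\qquad\text{for $\pi$-almost every }(x,y).
\end{equation}

\emph{Step 3: the limit potentials.} For each $s$, \eqref{eq:young} shows that $\sigma(s-\varphi_m)\to F(\cdot,s)$ weakly in $L^2(\mu)$, and that $\sigma(s-\psi_m)\to G(\cdot,s)$ weakly in $L^2(\nu)$. Enumerate the rationals, and apply Mazur's lemma simultaneously to the $2k$ sequences corresponding to the first $k$ of them. We get finitely supported convex weights $(a_{km})_{m\ge k}$ for which all $2k$ convex combinations are within $2^{-k}$ of their limits in $L^2$.

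Hence there are Borel sets $X_0,Y_0$ of full measure such that, as $k\to\infty$,
\begin{equation}\label{eq:mazur}
\sum_m a_{km}\,\sigma(s-\varphi_m(x))\to F(x,s),\qquad\sum_m a_{km}\,\sigma(s-\psi_m(y))\to G(y,s)
\end{equation}
for all $x\in X_0$, $y\in Y_0$ and rational $s$. All these functions are $1$-Lipschitz in $s$, so \eqref{eq:mazur} holds for all real $s$.

Define $\varphi$ on $X_0$ and $\psi$ on $Y_0$ by
\[ F(x,\varphi(x))=0,\qquad G(y,\psi(y))=0, \]
and let both be $-\infty$ elsewhere. They are Borel, since $\varphi(x)<s$ is equivalent to $F(x,s)>0$ on $X_0$, and likewise for $\psi$.

Let $(x,y)\in X_0\times Y_0$ with $c(x,y)<\infty$, and put $s=\varphi(x)$ and $t=c(x,y)-s$. If $v+w\ge0$ then $0\le\sigma(v)+\sigma(w)\le v+w$. Consequently
\[ 0\le\sigma(s-\varphi_m(x))+\sigma(t-\psi_m(y))\le c(x,y)-\varphi_m(x)-\psi_m(y). \]
Averaging with the weights $a_{km}$ and using \eqref{eq:mazur}, we get
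\[ 0\le G(y,t)\le\limsup_m\big(c(x,y)-\varphi_m(x)-\psi_m(y)\big). \]
The first inequality says that $\psi(y)\le t$, that is, $\varphi(x)+\psi(y)\le c(x,y)$. By the second, equality holds at every point of $X_0\times Y_0$ which satisfies \eqref{eq:ae}. So $(\pi,\varphi,\psi)$ is a solution.
\end{proof}

\begin{rem}
The iterated limit in Step 1 is of the kind which occurs in the stable spaces of Krivine and Maurey \cite{KM}. Convex combinations are a familiar device in transport duality, see \cite{BS}. Here they are applied to bounded functions of the potentials, and not to the potentials themselves.
\end{rem}

\subsection{Completing the proof of existence}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By Section \ref{sec:reduction} we may assume that $c\ge0$. Then $c$ is the increasing limit of bounded Lipschitz costs $c_n\ge0$. Kantorovich duality gives solutions $(\pi_n,\varphi_n,\psi_n)$ with bounded continuous potentials. After moving a constant from $\varphi_n$ to $\psi_n$, we may assume that $0$ is a median of $\varphi_n$.

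We have $\varphi_n+\psi_n\le c$ everywhere, and $\varphi_n+\psi_n=c_n\ge0$ holds $\pi_n$-a.e. By Lemma \ref{lem:tight} both sequences are tight. Theorem \ref{thm:compact} and Lemma \ref{lem:class} complete the proof.
\end{proof}

\subsection{Necessity}

The idea is to add a little mass on one side of a barrier. This mass has to cross the barrier, which forces the potentials to be large. The category theorem lets us make the perturbation at a pair near which the potentials are under control.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Assume that $A_n\times B_n$ is a barrier, with limits $a,b$ and weak$^*$ limits $\alpha,\beta$. Consider the closed affine subspace of $L^\infty(\mu)\times L^\infty(\nu)$ given by $\int f\,d\mu=\int g\,d\nu=1$, with the maximum of the two norms. Let $\mathcal B$ be an open ball in this space, centered at $(1,1)$ and of radius at most $\frac12$, such that $(f\mu,g\nu)$ has a solution for each $(f,g)\in\mathcal B$.

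\smallskip
\emph{Step 1: the barrier is critical for every pair in $\mathcal B$.} Let $\pi$ be the plan of a solution for $(f\mu,g\nu)$. Then $\pi(A_n\times B_n)\le\pi(c\ge n)\to0$. From the identity
\[ \pi(A_n^c\times B_n^c)=1-\int_{A_n}f\,d\mu-\int_{B_n}g\,d\nu+\pi(A_n\times B_n), \]
where $A_n^c,B_n^c$ are the complements, we get
\[ 0\le\lim_n\pi(A_n^c\times B_n^c)=1-\int f\alpha\,d\mu-\int g\beta\,d\nu. \]
The right hand side is affine in $(f,g)$ and equals $1-a-b\le0$ at the center of $\mathcal B$. So it vanishes on $\mathcal B$. Thus $a+b=1$, in particular $0<a<1$, and
\begin{equation}\label{eq:critical}
\pi(A_n^c\times B_n^c)\to0\quad\text{for the plan $\pi$ of any fixed solution of a pair in }\mathcal B.
\end{equation}

\emph{Step 2: choice of the perturbation.} Let $\eta=a(1-a)/9$. For $K\in\mathbb N$, let $\mathcal B_K$ consist of those $(f,g)\in\mathcal B$ which have a solution with
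\begin{equation}\label{eq:K}
\mu(|\varphi|>K)+\nu(|\psi|>K)<\eta.
\end{equation}
These sets cover $\mathcal B$. By Baire's theorem there are $K$, a point $(f_0,g_0)\in\mathcal B_K$ and $r>0$ such that the ball of radius $2r$ about $(f_0,g_0)$ lies in the closure of $\mathcal B_K$. Fix a solution $(\pi_0,\varphi_0,\psi_0)$ for $(f_0\mu,g_0\nu)$ satisfying \eqref{eq:K}.

For a given $n$, choose $(f,g)\in\mathcal B_K$ with
\begin{equation}\label{eq:pert}
\big\|f-f_0-r(\one_{A_n}-\mu(A_n))\big\|_\infty\le r\eta,\qquad\|g-g_0\|_\infty\le r\eta,
\end{equation}
and a solution $(\pi,\varphi,\psi)$ for $(f\mu,g\nu)$ satisfying \eqref{eq:K}. Note that $|f-f_0|$ and $|g-g_0|$ are at most $2r$.

\smallskip
\emph{Step 3: a nearly invariant part.} Let $p=\varphi-\varphi_0$ and $q=\psi_0-\psi$, which are defined and finite almost everywhere. We have $p(x)\ge q(y)$ for $\pi$-a.e.\ $(x,y)$, and $p(x)\le q(y)$ for $\pi_0$-a.e.\ $(x,y)$. Put $X'=\{|p|\le2K\}$ and $Y'=\{|q|\le2K\}$. By \eqref{eq:K},
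\[ \mu(X\setminus X')+\nu(Y\setminus Y')<2\eta. \]
For $P=\{p>2K\}$ and $Q=\{q>2K\}$, the function $\one_P(x)-\one_Q(y)$ is non-negative $\pi$-a.e.\ and non-positive $\pi_0$-a.e. Hence
\[ \int|\one_P(x)-\one_Q(y)|\,d(\pi+\pi_0)=\int_P(f-f_0)\,d\mu-\int_Q(g-g_0)\,d\nu\le2r\big(\mu(P)+\nu(Q)\big). \]
The same bound holds for $P=\{p<-2K\}$ and $Q=\{q<-2K\}$, with the signs reversed in the middle expression. Adding the two bounds, we find that the set $D=\{(x,y):\one_{X'}(x)\ne\one_{Y'}(y)\}$ satisfies
\begin{equation}\label{eq:D}
(\pi+\pi_0)(D)\le4r\eta.
\end{equation}

\emph{Step 4: the contradiction.} Let $w(x,y)=\one_{A_n\cap X'}(x)-\one_{Y'\setminus B_n}(y)$. Computing with the marginals and using \eqref{eq:pert},
\begin{equation}\label{eq:lower}
\int w\,d(\pi-\pi_0)\ge r\,(1-\mu(A_n))\,(\mu(A_n)-2\eta)-2r\eta.
\end{equation}
Let $Z=(A_n\cap X')\times(B_n\cap Y')$. Then $w\le\one_D+\one_Z$ and $-w\le\one_D+\one_{A_n^c\times B_n^c}$. So \eqref{eq:D} gives
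\begin{equation}\label{eq:upper}
\int w\,d(\pi-\pi_0)\le4r\eta+\pi(Z)+\pi_0(A_n^c\times B_n^c).
\end{equation}
The last term tends to $0$ by \eqref{eq:critical}. At $\pi$-almost every point of $Z$,
\[ n\le c=\varphi_0+\psi_0+p-q\le\varphi_0+\psi_0+4K. \]
Since $f,g\le2$, it follows that
\[ \pi(Z)\le2\mu(\varphi_0\ge\tfrac n2-2K)+2\nu(\psi_0\ge\tfrac n2-2K), \]
and this also tends to $0$. Letting $n\to\infty$ in \eqref{eq:lower} and \eqref{eq:upper}, we get $(1-a)(a-2\eta)\le6\eta$. Hence $a(1-a)\le8\eta$, contrary to the choice of $\eta$.
\end{proof}

\section{Special cases}\label{sec:special}

\subsection{Costs with a large domain}

When $S=\{c<\infty\}$ is seen by the product measure, uniformity comes for free.

\begin{prop}\label{prop:product}
Assume that $\mu(A)+\nu(B)<1$ whenever $A,B$ are Borel sets of positive measure with $(\mu\otimes\nu)((A\times B)\cap S)=0$. Then $\mu,\nu$ are uniformly $c$-compatible. In particular, if $c$ is finite $\mu\otimes\nu$-a.e., then $(\mu,\nu)$ admits a $c$-potential.
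\end{prop}

\begin{proof}
Take a barrier with weak$^*$ limits $\alpha,\beta$. Testing against products of functions shows that $\one_{A_n\times B_n}\to\alpha(x)\beta(y)$ weakly$^*$ in $L^\infty(\mu\otimes\nu)$. For each $M$, the rectangles are eventually disjoint from $\{c\le M\}$. So $\alpha(x)\beta(y)=0$ almost everywhere on $S$. The sets $A=\{\alpha>0\}$ and $B=\{\beta>0\}$ have $\mu(A)\ge a$ and $\nu(B)\ge b$, which contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
(a) Let $A,B$ have positive measure, with $(A\times B)\cap S$ null. Let $A',B'$ be the supports of $\mu|_A$ and $\nu|_B$. As $S$ is open, it is disjoint from $A'\times B'$. Hence $\mu(A)+\nu(B)\le\mu(A')+\nu(B')<1$. Now apply Proposition \ref{prop:product} and Theorem \ref{thm:main}(a).

(b) One direction is part of the definition. For the other, let $\pi(S)=1$ and $G=S\cap\operatorname{supp}\pi$. As in \cite{BGMS,ASW1}, draw an edge from $(x,y)\in G$ to $(z,w)\in G$ when $c(z,y)<\infty$. Call two points equivalent if each can be reached from the other by a directed path.

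All points of $G$ in an open rectangle contained in $S$ are equivalent. So the classes are relatively open in $G$. There are thus countably many classes $G_k$, and each has positive $\pi$-measure. Let $\pi_k$ be the normalized restriction of $\pi$ to $G_k$, and let $\mu_k,\nu_k$ be its marginals. Note that $G_k\subset\operatorname{supp}\pi_k$.

We claim that $\mu_k,\nu_k$ are strongly $c$-compatible. Suppose that $c=\infty$ on $A\times B$, where $\mu_k(A)$ and $\nu_k(B)$ are positive and their sum is at least $1$. As $S$ is open, we may take $A,B$ closed. Then $\pi_k(A\times B)=0$, so the open set $A^c\times B^c$ is also $\pi_k$-null. Therefore $G_k$ splits into two non-empty parts, contained in $A\times B^c$ and in $A^c\times B$. No edge leads from the second part to the first. This is impossible, since a path between two points of $G_k$ stays in $G_k$.

By (a), each $(\mu_k,\nu_k)$ has a solution, with plan $\pi_k'$. Choose Borel sets $X_k,Y_k$, of full measure for $\mu_k,\nu_k$, inside the two projections of $G_k$. Let $\Gamma_k$ be the part of the contact set which lies in $X_k\times Y_k$. The plan $\sum_k\pi(G_k)\pi_k'$ belongs to $\Pi(\mu,\nu)$ and is concentrated on $\Gamma=\bigcup_k\Gamma_k$.

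To see that $\Gamma$ is $c$-cyclically monotone, take a cycle of points $(x_i,y_i)\in\Gamma_{k_i}$. We may assume that $c(x_{i+1},y_i)<\infty$ for all $i$. Since $y_i\in Y_{k_i}$ and $x_{i+1}\in X_{k_{i+1}}$, there is an edge from $G_{k_i}$ to $G_{k_{i+1}}$. These edges close up, so all the $k_i$ coincide. The cycle then lies in a single contact set, and the required inequality follows.
\end{proof}

The \emph{polar cost} on $\R^n$ is $c(x,y)=-\ln(\ip xy-1)$ for $\ip xy>1$, and $+\infty$ otherwise. The next result was proved in \cite{ASW2} for measures with finite second moments which admit a plan of finite cost.

\begin{cor}\label{cor:polar}
Let $\mu$ be absolutely continuous on $\R^n$. Assume that $\mu(K)+\nu(K^\circ)<1$ for every closed convex set $K\ni0$ with $\mu(K)>0$ and $\nu(K^\circ)>0$, where $K^\circ$ is the polar set. Then there is a lower semi-continuous convex function $v:\R^n\to[0,\infty]$ with $v(0)=0$ whose polar gradient
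\[ T(x)=\frac{\nabla v(x)}{\ip{x}{\nabla v(x)}-v(x)} \]
is defined $\mu$-a.e.\ and carries $\mu$ to $\nu$. The plan $(\Id,T)_\#\mu$ is the only plan in $\Pi(\mu,\nu)$ with a $c$-potential.
\end{cor}

\begin{proof}
If $c=\infty$ on $A\times B$, then $A\subset K$ and $B\subset K^\circ$ for $K=A^{\circ\circ}$. So Theorem \ref{thm:open}(a) applies. Let $\tilde\varphi=\tilde\psi^c$ be as in Lemma \ref{lem:class}. The function
\[ v(x)=e^{-\tilde\varphi(x)}=\sup_y\,(\ip xy-1)_+\,e^{\tilde\psi(y)} \]
is convex, lower semi-continuous, non-negative and zero at the origin.

If $(x,y)\in\partial^c\tilde\varphi$ and $\ell=e^{\tilde\varphi^c(y)}$, then the affine function $\ell(\ip{\cdot}{y}-1)$ supports $v$ at $x$. A convex function is differentiable at almost every point at which it is finite. At such a point $\nabla v(x)=\ell y$ and $\ip x{\nabla v(x)}-v(x)=\ell$, so $y=T(x)$. Uniqueness follows from Proposition \ref{prop:unique}(a).
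\end{proof}

\subsection{Extended metrics and concentration of measure}

Let $d:X\times X\to[0,\infty]$ be a lower semi-continuous metric which may take the value $\infty$. Write $d(A,B)=\inf_{A\times B}d$.

\begin{thm}\label{thm:conc}
Let $m$ be a probability measure on $X$, and let $c=d^p$ with $p>0$. Every pair of probability measures $\mu,\nu\ll m$ admits a $c$-potential if and only if, for every $\eps>0$,
\begin{equation}\label{eq:conc}
\sup\{d(A,B):\ m(A)\ge\eps,\ m(B)\ge\eps\}<\infty.
\end{equation}
\end{thm}

\begin{proof}
Suppose that $\mu,\nu\ll m$ have a barrier. By absolute continuity, $m(A_n)$ and $m(B_n)$ are eventually bounded away from zero, while $d(A_n,B_n)\to\infty$. So \eqref{eq:conc} excludes barriers, and Theorem \ref{thm:main}(a) applies.

If \eqref{eq:conc} fails, there are $\eps>0$ and compact sets $A_n,B_n$ of measure at least $\eps$ with $d(A_n,B_n)\ge n^2$. The function $h=d(\cdot,A_n)$ is lower semi-continuous. For some $j\in\{0,\dots,n-1\}$ we have $m(jn<h<(j+1)n)\le1/n$. The sets $\{h\le jn\}\supset A_n$ and $\{h\ge(j+1)n\}\supset B_n$ are at distance at least $n$, and their measures add up to at least $1-1/n$. A subsequence of these rectangles is a barrier for $(m,m)$. By Theorem \ref{thm:main}(b), some pair $(fm,gm)$ has no $c$-potential.
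\end{proof}

\subsection{Wiener space}

We use the following facts, for which see \cite{Bog}. The space $H$ is a separable Hilbert space, and its closed unit ball $U$ is compact in $W$. In particular, the cost $c(x,y)=|x-y|^2/2$, with $|\cdot|=\infty$ off $H$, is lower semi-continuous. Translations by elements of $H$ preserve $\gamma$-null sets. Finally, Borell's inequality \cite{Bor} states that for compact $A$ and $r>0$,
\[ \gamma(A+rU)\ge\Phi\big(\Phi^{-1}(\gamma(A))+r\big), \]
where $\Phi$ is the standard normal distribution function.

\begin{proof}[Proof of Theorem \ref{thm:wiener}]
Clearly (iii) implies (ii). If $\pi$ is as in (ii) and $N$ is as in (i), then $\one_N(x)=\one_N(y)$ holds $\pi$-a.e. So $\nu(N)=\mu(N)=0$, and (ii) implies (i). From now on assume (i).

\smallskip
\emph{Step 1: there is no barrier.} Suppose that $A_k\times B_k$ is a barrier. By inner regularity we may take the $A_k$ compact. Since $\mu\ll\gamma$, we may assume that $\gamma(A_k)\ge\eps>0$ for all $k$. Choose $r_k>0$ with $\Phi(\Phi^{-1}(\eps)+r_k)\ge1-2^{-k}$. Passing to a subsequence of the barrier, we may assume that $|x-y|\ge r_k+k$ on $A_k\times B_k$.

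The compact set $D_k=A_k+r_kU$ satisfies $\gamma(D_k)\ge1-2^{-k}$, and $|z-y|\ge k$ on $D_k\times B_k$. The set
\[ E=H+\bigcup_j\bigcap_{k\ge j}D_k \]
is $\sigma$-compact and invariant under $H$, and $\gamma(E)=1$ by the Borel--Cantelli lemma. By (i), $\nu(E)=1$. If $y=h+z$ with $h\in H$ and $z\in\bigcap_{k\ge j}D_k$, then $y\notin B_k$ for $k>\max(j,|h|)$. Hence $\nu(B_k)\to0$, a contradiction.

\smallskip
\emph{Step 2: the plan is a Brenier map.} By Theorem \ref{thm:main}(a) there is a solution, with plan $\pi$. Let $\tilde\varphi=\tilde\psi^c$ be as in Lemma \ref{lem:class}, and put $u=-\tilde\varphi$. For $x\in W$ and $h\in H$,
\[ u(x+h)+\tfrac12|h|^2=\sup_{y\in x+H}\Big(\tilde\psi(y)-\tfrac12|y-x|^2+\ip{y-x}{h}\Big). \]
So $u$ is $1$-convex. If $(x,y)\in\partial^c\tilde\varphi$, then $c(x+h,y)-\tilde\varphi(x+h)$ is minimal at $h=0$. This is exactly \eqref{eq:brenier} with $y$ in place of $T(x)$.

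Let $(e_i)$ be an orthonormal basis of $H$. Let $N_i$ be the Borel set of points $x$ at which $u$ is finite and the convex function $t\mapsto u(x+te_i)+t^2/2$ has different one-sided derivatives at $0$. By convexity, $N_i$ meets every line parallel to $e_i$ in a countable set. Fubini's theorem gives $\int_\R\gamma(N_i-te_i)\,dt=0$. So some translate $N_i-te_i$ is $\gamma$-null, and therefore $\gamma(N_i)=0$ and $\mu(N_i)=0$.

If $(x,y)\in\partial^c\tilde\varphi$ and $x\notin\bigcup_iN_i$, then \eqref{eq:brenier} forces $\ip{y-x}{e_i}=\partial_{e_i}u(x)$ for all $i$. Thus $y=T(x)$, where
\[ T(x)=x+\nabla u(x),\qquad\nabla u(x)=\sum_i\partial_{e_i}u(x)\,e_i. \]
This map is Borel on the Borel set where the derivatives exist and are square summable, and we let it be the identity elsewhere. We conclude that every plan in $\Pi(\mu,\nu)$ concentrated on $\partial^c\tilde\varphi$ equals $(\Id,T)_\#\mu$. Since $\pi$ is such a plan, (iii) holds.

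\smallskip
\emph{Step 3: uniqueness and invertibility.} Let $T'$ be another Brenier map from $\mu$ to $\nu$, with function $u'$. Inequality \eqref{eq:brenier} says that $(x,T'(x))\in\partial^c(-u')$ for $\mu$-a.e.\ $x$. By Lemma \ref{lem:class}, the plan $(\Id,T')_\#\mu$ is part of a solution. By Proposition \ref{prop:unique}(a) and Lemma \ref{lem:class}, it is concentrated on $\partial^c\tilde\varphi$. Hence $T'=T$ holds $\mu$-a.e.

If $\nu\ll\gamma$, then (i) holds trivially. Since $c$ is symmetric, Step 2 also applies with the roles of $\mu$ and $\nu$ exchanged. So $\pi$ is concentrated on the graph of a map from the second factor to the first, and this map inverts $T$.
\end{proof}

\begin{rem}
Polar factorization on Wiener space now holds without the square integrability assumed in \cite{FU}. Let $V=\Id+\xi$, where $\xi:W\to H$ is Borel and $V_\#\gamma\ll\gamma$. Let $T$ be the Brenier map from $\gamma$ to $V_\#\gamma$. Then $V=T\circ R$ almost everywhere, where $R=T^{-1}\circ V$ preserves $\gamma$ and $R-\Id$ takes values in $H$.
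\end{rem}

\subsection{Group actions}

We end by returning to the example of Section \ref{sec:example}. Let $g_1=\Id,g_2,\dots,g_k$ be homeomorphisms of $X$ which preserve a probability measure $m$. They act \emph{strongly ergodically} if every sequence of Borel sets with $m(A_n\triangle g_i^{-1}A_n)\to0$ for all $i$ satisfies $m(A_n)(1-m(A_n))\to0$; see \cite{Sch}. An irrational rotation of the circle does not have this property, whereas suitable finite sets of rotations of the sphere $S^2$ do \cite{Dri}.

\begin{cor}
If $g_1,\dots,g_k$ act strongly ergodically, then $(m,m)$ admits a $c$-potential for every lower semi-continuous cost which is finite on the graphs of $g_1,\dots,g_k$.
\end{cor}

\begin{proof}
For a barrier we would have $m(A_n\cap g_i^{-1}B_n)\le m(\{x:c(x,g_ix)\ge n\})\to0$ for all $i$. Together with $a+b\ge1$, this gives $a+b=1$ and $m(A_n\triangle g_i^{-1}B_n^c)\to0$. Comparing with $i=1$, we get $m(A_n\triangle g_i^{-1}A_n)\to0$ for all $i$. But $m(A_n)\to a\in(0,1)$, which contradicts strong ergodicity. Now apply Theorem \ref{thm:main}(a).
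\end{proof}

\end{document}
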